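\documentclass[12pt]{article}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[bookmarks=true]{hyperref}

\newcommand{\N}{\mathbb{N}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\Prob}{\mathbb{P}}
\newcommand{\Exp}{\mathbb{E}}
\newcommand{\oP}{o_{\Prob}(1)}
\newcommand{\eps}{\varepsilon}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}{Proposition}[section]
\newtheorem{lemma}{Lemma}[section]
\theoremstyle{definition}
\newtheorem{assumption}{Assumption}[section]
\newtheorem{definition}{Definition}[section]
\newtheorem{remark}{Remark}[section]
\newtheorem{example}{Example}[section]

\begin{document}
\title{Hydrodynamics from flat profiles: a short proof for the disordered asymmetric zero-range process}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
We give a short proof of the hydrodynamic limit, due to Bahadoran, Mountford, Ravishankar and Saada, for nearest-neighbour asymmetric zero-range processes on $\Z$ with site disorder and bounded nondecreasing rates. The hypotheses are unchanged, and supercritical densities are included. The proof compares both the particle system and the entropy solution with flat density profiles, at the level of height functions. It needs no Riemann problem, no interface process and no compactness argument.
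\end{abstract}

\section{Introduction}

In the asymmetric zero-range process (AZRP) with site disorder, a site $x$ holding $n$ particles emits one of them at rate $\alpha(x)g(n)$, and the emitted particle makes one step of a biased random walk. The model goes back to \cite{ev,kf}, where it was observed that slow sites can cause condensation. When $g$ is bounded, the product invariant measures may only reach densities up to a finite critical value $\rho_c$, and any excess mass collects at the slowest sites.

Under Euler scaling, attractive conservative systems are typically described by the entropy solution of
\begin{equation}\label{cl}
\partial_t\rho+\partial_x f(\rho)=0,
\end{equation}
see \cite{rez1}. For the disordered AZRP this was proved in \cite{bfl} when $\rho_c=+\infty$, and in \cite{sk} at all densities for $M/M/1$ queues in tandem. Bahadoran, Mountford, Ravishankar and Saada \cite{bmrs} then treated all nearest-neighbour models with bounded nondecreasing $g$, in a fixed environment. The flux $f$ is constant on $[\rho_c,+\infty)$. Their proof, surveyed in \cite{survey}, is the only one we know in this generality. It first derives the limit for Riemann data. This step uses a process of interfaces between the system and reference systems of all densities, together with current estimates from \cite{bmrs2}. General data are then reached through the Glimm-type scheme of \cite{bgrs}, a route that is still followed for other models \cite{sss}.

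In this paper we prove the same theorem without solving any Riemann problem. We work with the height function, whose increments are the occupation numbers. A flat density profile $a$ corresponds to an affine height, which should move down at speed $f(a)$. We check this for the particle system by averaging the current over a window of bonds. Uniform weights give the lower bound on the current, and geometric weights starting at a slow site give the upper bound above $\rho_c$. A local maximum principle then shows that the limiting height cannot cross these moving affine functions. The same holds for the primitive of the entropy solution. Finally, a Taylor expansion shows that only one function with given initial values has this property.

The principle that affine data determine the limit of a monotone evolution with finite propagation speed is due to Lions, Papanicolaou and Varadhan \cite{lpv}; see \cite{dk} for a proof and extensions, and \cite{bs} for the related theory of monotone schemes. It was applied to random growth models by Rezakhanlou \cite{rez2}, and later for instance in \cite{zhang,ler}. These works are the closest to ours in method. Our comparison argument is an elementary form of the doubling of variables of \cite{kru,cl}. The link between entropy solutions and viscosity solutions is also known \cite{kr,as}, but we prove directly the small part of it that we need. From \cite{bmrs} we take two ideas: adding particles to an equilibrium to obtain a supercritical reference state, and bounding the current at a nearby slow site. No result of these works on homogenization or hydrodynamics is used. We rely only on the Harris construction, the invariance of the product measures, and Kruzhkov's existence and uniqueness theorem.

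Section \ref{sec:results} defines the model and states the theorem. Section \ref{sec:discussion} comments on the hypotheses and on what is saved with respect to earlier proofs. The proof occupies Section \ref{sec:proof}, apart from an elementary lemma left to Appendix \ref{app}.

\section{Notation and results}\label{sec:results}

We write $\N=\{0,1,\ldots\}$ and $z^+=\max(z,0)$. Configurations are elements of $\mathbf X=\N^{\Z}$, ordered site by site. The scaling parameter is $N$. Events hold \emph{with high probability} (w.h.p.) if their probability tends to $1$ as $N\to\infty$, and $\oP$ stands for random variables tending to $0$ in probability.

\subsection{The process and its invariant measures}

Fix $p\in(1/2,1]$ and $q=1-p$. Let $g:\N\to[0,1]$ be nondecreasing, with $g(0)=0<g(1)$ and $g(n)\to1$ as $n\to\infty$. Fix an environment $\alpha\in[0,1]^{\Z}$ and put
\[
c:=\inf_{y\in\Z}\alpha(y).
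\]
The AZRP is the Markov process on $\mathbf X$ whose generator acts on local functions by
\begin{equation}\label{gen}
L\varphi(\eta)=\sum_{y\in\Z}\alpha(y)g(\eta(y))\Big\{p\big[\varphi(\eta^{y,y+1})-\varphi(\eta)\big]+q\big[\varphi(\eta^{y,y-1})-\varphi(\eta)\big]\Big\},
\end{equation}
where $\eta^{y,z}$ is $\eta$ with one particle moved from $y$ to $z$.

For $\beta\in[0,1)$, let $\theta_\beta$ be the probability measure on $\N$ with $\theta_\beta(n)$ proportional to $\beta^n/(g(1)\cdots g(n))$, and let $R(\beta)$ be its mean. It has finite moments of all orders, and a shift of the index gives
\begin{equation}\label{meanrate}
\sum_n g(n)\theta_\beta(n)=\beta .
\end{equation}
Set $I:=[0,c)\cup\{0\}$. For $\beta\in I$ the product measure
\[
\mu_\beta:=\bigotimes_{y\in\Z}\theta_{\beta/\alpha(y)}
\]
is invariant for \eqref{gen}, see \cite{and,bfl}. Here $0/0=0$, so $\mu_0$ is always the point mass at the empty configuration. By \eqref{meanrate}, $\alpha(y)g(\eta(y))$ has mean $\beta$ under $\mu_\beta$ for every $y$.

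\subsection{The effective flux}

The following assumption is in force throughout.

\begin{assumption}\label{ass:ergo}
As $n\to\infty$, the measures $\frac1{n+1}\sum_{y=0}^n\delta_{\alpha(y)}$ and $\frac1{n+1}\sum_{y=-n}^0\delta_{\alpha(y)}$ converge weakly to the same probability measure $Q_0$ on $[0,1]$.
\end{assumption}

The measure $Q_0$ is carried by $[c,1]$. Define the mean density and the critical density by
\[
\overline R(\beta):=\int R(\beta/\kappa)\,Q_0(d\kappa)\quad(\beta\in I),\qquad
\rho_c:=\sup_{\beta\in I}\overline R(\beta)\in[0,+\infty],
\]
and the flux by
\begin{equation}\label{flux}
f(a):=\begin{cases}(p-q)\,\overline R^{\,-1}(a)&\text{if }0\le a<\rho_c,\\ (p-q)\,c&\text{if }a\ge\rho_c.\end{cases}
\end{equation}
If $c=0$, then $\rho_c=0$ and $f\equiv0$. The next lemma, which justifies these definitions, is proved in Appendix \ref{app}.

\begin{lemma}\label{lem:basic}
(i) If $c>0$, then $\overline R$ is an increasing bijection from $[0,c)$ onto $[0,\rho_c)$. In all cases $f$ is nondecreasing and $1$-Lipschitz.

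(ii) If $\beta\in I$ and $\xi$ has law $\mu_\beta$, then $n^{-1}\sum_{y=1}^n\xi(y)$ and $n^{-1}\sum_{y=1-n}^0\xi(y)$ tend to $\overline R(\beta)$ in probability.
\end{lemma}

\subsection{The hydrodynamic limit}

For $\eta\in\mathbf X$, let $\pi^N(\eta):=N^{-1}\sum_y\eta(y)\delta_{y/N}$. Random configurations $(\eta^N)_{N\ge1}$ have \emph{limiting density profile} $\rho_0$ if $\pi^N(\eta^N)\to\rho_0(x)dx$ vaguely, in probability. This forces $\rho_0\ge0$. By sandwiching indicators between continuous functions and conversely, it is equivalent to
\begin{equation}\label{intervals}
\pi^N(\eta^N)\big((x,x']\big)\longrightarrow\int_x^{x'}\rho_0(z)\,dz\quad\text{in probability, for all }x<x'.
\end{equation}

We recall Kruzhkov's theorem (\cite{kru}; see \cite[Chapter 6]{bre} for Lipschitz fluxes). For every nonnegative $\rho_0\in L^\infty(\R)$, equation \eqref{cl} has a unique \emph{entropy solution}. This is a bounded nonnegative weak solution $\rho$ such that $t\mapsto\rho(\cdot,t)$ is continuous from $[0,\infty)$ to $L^1_{\rm loc}(\R)$, $\rho(\cdot,0)=\rho_0$, and
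\begin{equation}\label{entropy}
\iint\Big(|\rho-a|\,\partial_t\phi+|f(\rho)-f(a)|\,\partial_x\phi\Big)\,dx\,dt\ \ge\ 0
\end{equation}
for all $a\ge0$ and all nonnegative $\phi\in C_c^\infty(\R\times(0,\infty))$. The usual entropy flux ${\rm sgn}(\rho-a)(f(\rho)-f(a))$ takes the form in \eqref{entropy} because $f$ is nondecreasing.

Supercritical data require a second assumption, called macroscopic density of defects in \cite{bmrs}.

\begin{assumption}\label{ass:dense}
There is a strictly increasing sequence of sites $(x_n)_{n\in\Z}$ such that $\alpha(x_n)\to c$ and $x_{n+1}/x_n\to1$ as $n\to\pm\infty$.
\end{assumption}

\begin{theorem}[{\cite[Theorem 2.1]{bmrs}}]\label{thm}
Let $\alpha$ satisfy Assumption \ref{ass:ergo}. For each $N$, let $(\eta^N_t)_{t\ge0}$ be a process with generator \eqref{gen}, and suppose that $(\eta_0^N)$ has limiting density profile $\rho_0\in L^\infty(\R)$. Suppose also that $\rho_0<\rho_c$ a.e., or that Assumption \ref{ass:dense} holds. Then, for each $t>0$, the configurations $(\eta^N_{Nt})$ have limiting density profile $\rho(\cdot,t)$, where $\rho$ is the entropy solution of \eqref{cl} with flux \eqref{flux} and initial value $\rho_0$.
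\end{theorem}

\noindent\emph{Remarks on the proof.} Condensates make the increments of the height function unbounded, and we never try to control them. The only regularity we use is that heights are nondecreasing. Instead of extracting convergent subsequences, we take upper and lower limits in probability. These are deterministic functions, so each comparison involves a single reference system with a deterministic density.

\section{Discussion and examples}\label{sec:discussion}

\subsection{The defect density condition}

Assumption \ref{ass:dense} enters at one point only, in Step three of Subsection \ref{sub:flat}. There it shows that the macroscopic current cannot exceed $(p-q)c$.

\begin{example}
For queues in tandem ($p=1$, $g(n)=\min(n,1)$), this bound just says that a server of rate close to $c$ cannot release customers faster than its rate. When $q>0$, the same argument on a single bond gives only $pc$. Averaging the currents through the following bonds with weights proportional to $(q/p)^i$ cancels all the intermediate terms and gives $(p-q)c$.
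\end{example}

Without Assumption \ref{ass:dense}, half of the result survives for every bounded profile: the current is asymptotically at least the one predicted by \eqref{cl}. See Remark \ref{rem:more}.

\subsection{Comparison with earlier arguments}

In \cite{bmrs}, the passage from flat to general profiles uses the interface process and its tightness, current estimates uniform in the density, a spatial averaging to avoid shocks, the explicit Riemann solution, macroscopic stability, and the approximation theorem of \cite{bgrs}. Propositions \ref{prop:comp}--\ref{prop:part} below replace all of these. For flat profiles, \cite{bmrs} imports two current estimates from \cite{bmrs2}, one for equilibria and one for sources. Here both are replaced by the single inequality \eqref{window}.

In \cite{rez2,zhang} the heights have bounded increments, which gives compactness, and limits are identified through the theory of viscosity solutions. To prove Theorem \ref{thm} along those lines one would need a substitute for that compactness, the uniqueness theory for Hamilton--Jacobi equations, and the equivalence of viscosity and entropy solutions. We need none of the three.

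\section{Proof of Theorem \ref{thm}}\label{sec:proof}

Subsection \ref{sub:prelim} introduces heights and their maximum principle. Subsection \ref{sub:red} deduces the theorem from three propositions, which are proved in Subsections \ref{sub:comp}--\ref{sub:part}. The last of them rests on the evolution of flat profiles, computed in Subsection \ref{sub:flat}.

\subsection{Preliminary material}\label{sub:prelim}

\subsubsection{Harris construction and heights}

A \emph{height function} is a nondecreasing map $H:\Z\to\Z$. Its configuration is $\eta(y)=H(y)-H(y-1)$. We view $H(y)$ as attached to the bond $(y,y+1)$, which we call bond $y$.

Give each bond a \emph{right clock} and a \emph{left clock}, which are Poisson processes of rates $p$ and $q$. Give each ring a uniform mark $U\in(0,1)$. All these objects are independent, and independent of the initial states. Heights evolve as follows.
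\begin{itemize}
\item At a right ring of bond $y$, $H(y)$ decreases by $1$ if $U\le\alpha(y)g(\eta(y))$.
\item At a left ring of bond $y$, $H(y)$ increases by $1$ if $U\le\alpha(y+1)g(\eta(y+1))$.
\end{itemize}
On any bounded time interval, the bonds without rings cut $\Z$ into finite blocks. So these rules define a \emph{height process} $(H_t)$ from every initial height \cite{har}. Its configuration $(\eta_t)$ has generator \eqref{gen}, and $H_0(y)-H_t(y)$ is the net number of particles that have crossed bond $y$ to the right.

We couple all processes by using the same clocks and marks. Since $g$ is nondecreasing, each ring preserves the order of configurations. Thus
\begin{equation}\label{attr}
\eta_0\le\eta'_0\quad\Longrightarrow\quad\eta_t\le\eta'_t\ \text{ for all }t\ge0 .
\end{equation}

\subsubsection{A local maximum principle}

The next lemma combines the monotonicity of heights with finite propagation. It is a form of the current comparison in \cite[Lemma 4.2]{bmrs}.

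\begin{lemma}\label{lem:max}
Fix $y\in\Z$ and $0\le s<t$. There are Poisson variables $P^-,P^+$ with means $p(t-s)$ and $q(t-s)$ such that, almost surely, any two coupled height processes $H,H'$ on $[s,t]$ satisfy
\[
H_t(y)-H'_t(y)\le\max_{y-P^-\le z\le y+P^+}\big[H_s(z)-H'_s(z)\big].
\]
\end{lemma}

\begin{proof}[Proof of Lemma \ref{lem:max}]
Let $D=H-H'$, so that $D(z)-D(z-1)=\eta(z)-\eta'(z)$. A right ring of bond $z$ raises $D(z)$ only if $H'$ moves and $H$ does not. This requires $\eta'(z)>\eta(z)$, that is, $D(z-1)\ge D(z)+1$. So after the ring, $D(z)$ is at most the previous value of $\max(D(z),D(z-1))$. Similarly, a left ring raises $D(z)$ only if $\eta(z+1)>\eta'(z+1)$. After it, $D(z)$ is at most the previous value of $\max(D(z),D(z+1))$.

Now run time backwards from $t$ to $s$, and grow an interval of bonds from $\{y\}$. Its left end moves one step to the left at each right ring of the bond where that end sits. Its right end moves one step to the right at each left ring of the bond where that end sits. By the first paragraph, the maximum of $D$ over this interval does not decrease as time runs backwards. The two ends jump at constant rates $p$ and $q$, and we let $P^-$ and $P^+$ be their numbers of jumps.
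\end{proof}

\subsection{Reduction to affine heights}\label{sub:red}

If Assumption \ref{ass:dense} holds, set $M:=\|\rho_0\|_\infty+1$. Otherwise set $M:=\min(\|\rho_0\|_\infty+1,\rho_c)$, which is positive because $0\le\rho_0<\rho_c$. In both cases $0\le\rho_0\le M$ a.e., so $h_0(x):=\int_0^x\rho_0$ satisfies
\begin{equation}\label{h0}
h_0(x)-h_0(y)\le M(x-y)^+\qquad(x,y\in\R).
\end{equation}

\begin{definition}\label{def:sub}
Let $u:\R\times[0,\infty)\to\R$ satisfy $u(\cdot,0)=h_0$. We call $u$ a \emph{subsolution} if, for all $a\in(0,M)$, $x\in\R$, $t\ge0$ and $\tau>0$,
\begin{equation}\label{sub}
u(x,t+\tau)\le\sup_{|z|\le2\tau}\big[u(x+z,t)-az\big]-\tau f(a).
\end{equation}
We call $u$ a \emph{supersolution} if, for all such $a,x,t,\tau$,
\begin{equation}\label{super}
u(x,t+\tau)\ge\inf_{|z|\le2\tau}\big[u(x+z,t)-az\big]-\tau f(a).
\end{equation}
\end{definition}

No regularity of $u$ is required. Inequality \eqref{sub} says that a line of slope $a$ which lies above $u$ near $x$, and then moves down at speed $f(a)$, stays above $u$ at $x$.

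\begin{proposition}\label{prop:comp}
If $u$ is a subsolution and $v$ is a supersolution, then $u\le v$.
\end{proposition}

We apply this to three functions. The first comes from the entropy solution $\rho$. Since $\rho$ is a bounded weak solution of \eqref{cl}, there is a Lipschitz function $h$ on $\R\times[0,\infty)$ with $h(0,0)=0$ and
\[
\partial_xh=\rho,\qquad\partial_th=-f(\rho)\qquad\text{a.e.}
\]
The identity
\begin{equation}\label{primitive}
h(x',t)-h(x,t)=\int_x^{x'}\rho(z,t)\,dz\qquad(x<x')
\end{equation}
holds for a.e.\ $t$, hence for all $t\ge0$ because both sides are continuous in $t$. In particular $h(\cdot,0)=h_0$.

\begin{proposition}\label{prop:ent}
The function $h$ is both a subsolution and a supersolution.
\end{proposition}

The other two functions come from the particle system. Let $H^N$ be the height process of $\eta^N$, normalized by $H^N_0(0)=0$, and put
\[
h_N(x,t):=N^{-1}H^N_{Nt}(\lfloor Nx\rfloor).
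\]
Define its upper and lower limits in probability by
\[
\overline h(x,t):=\inf\{b:\ h_N(x,t)\le b\text{ w.h.p.}\},\qquad
\underline h(x,t):=\sup\{b:\ h_N(x,t)\ge b\text{ w.h.p.}\}.
\]
By \eqref{intervals}, $h_N(x,0)\to h_0(x)$ in probability. Moreover, $N|h_N(x,t)-h_N(x,0)|$ is at most the number of rings of one bond up to time $Nt$, a Poisson variable of mean $Nt$. Hence
\[
h_0(x)-t\le\underline h(x,t)\le\overline h(x,t)\le h_0(x)+t .
\]
So $\overline h$ and $\underline h$ are finite, locally bounded, and equal to $h_0$ at time $0$.

\begin{proposition}\label{prop:part}
The function $\overline h$ is a subsolution, and $\underline h$ is a supersolution.
\end{proposition}

\begin{proof}[Proof of Theorem \ref{thm}]
The three propositions give $\overline h\le h\le\underline h$. This means that
\begin{equation}\label{conv}
h_N(x,t)\longrightarrow h(x,t)\quad\text{in probability, for all }x\in\R,\ t\ge0 .
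\end{equation}
Since $\pi^N(\eta^N_{Nt})((x,x'])=h_N(x',t)-h_N(x,t)$, the theorem follows from \eqref{primitive} and the criterion \eqref{intervals}.
\end{proof}

\subsection{Comparison: proof of Proposition \ref{prop:comp}}\label{sub:comp}

For $\delta>0$, let $\Psi(z):=\frac M2\big(z+\sqrt{z^2+\delta^2}\big)$. Then
\[
\Psi(z)\ge Mz^+,\qquad\Psi(0)=\frac{M\delta}2,\qquad0<\Psi'<M,\qquad0\le\Psi''\le\frac M{2\delta}.
\]
Set
\[
\Delta(t):=\sup_{x,y\in\R}\big[u(x,t)-v(y,t)-\Psi(x-y)\big].
\]
By \eqref{h0}, $\Delta(0)\le0$. Given $x,y\in\R$, apply \eqref{sub} to $u$ at $x$ and \eqref{super} to $v$ at $y$, with the same slope $a=\Psi'(x-y)\in(0,M)$. The terms $\tau f(a)$ cancel, and we get
\begin{align*}
u(x,t+\tau)-v(y,t+\tau)
&\le\sup_{|z|,|z'|\le2\tau}\big[u(x+z,t)-v(y+z',t)-a(z-z')\big]\\
&\le\Delta(t)+\sup_{|e|\le4\tau}\big[\Psi(x-y+e)-ae\big]\\
&\le\Delta(t)+\Psi(x-y)+4M\tau^2/\delta ,
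\end{align*}
where the last line is Taylor's formula. Thus $\Delta(t+\tau)\le\Delta(t)+4M\tau^2/\delta$. Taking $n$ steps of length $t/n$ gives $\Delta(t)\le4Mt^2/(n\delta)$ for every $n$, so $\Delta(t)\le0$. Choosing $x=y$ yields $u(x,t)-v(x,t)\le M\delta/2$, and $\delta$ is arbitrary. \qed

\subsection{The entropy solution: proof of Proposition \ref{prop:ent}}\label{sub:ent}

Fix $a,x,t,\tau$ as in Definition \ref{def:sub}. Let $T$ be the closed triangle in the $(y,s)$-plane with base $[x-2\tau,x+2\tau]\times\{t\}$ and apex $(x,t+\tau)$. Consider any function of the form
\[
w(y,s)=\pm\big[h(y,s)-a(y-x)+(s-t)f(a)-B\big],\qquad B\in\R .
\]
We show that if $w\le0$ on the base of $T$, then $w\le0$ on $T$. With the sign $+$ and $B$ equal to the supremum in \eqref{sub}, this gives \eqref{sub} for $h$. With the sign $-$ and $B$ equal to the infimum in \eqref{super}, it gives \eqref{super}.

Put $E=|\rho-a|$ and $F=|f(\rho)-f(a)|$. Since $f$ is nondecreasing and $1$-Lipschitz, almost everywhere
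\begin{equation}\label{EF}
|\partial_yw|=E,\qquad|\partial_sw|=F\le E,\qquad E\,\partial_sw+F\,\partial_yw=0 .
\end{equation}
Let $\chi(y,s)=2(t+\tau-s)-|y-x|$, and define $\phi=\chi w^+$ on $T$ and $\phi=0$ elsewhere. The factor $\chi$ vanishes on the slanted sides of $T$, and $w^+$ vanishes on the base. So $\phi$ is nonnegative and Lipschitz on $\R^2$, with compact support in $\{s\ge0\}$. It may be used in \eqref{entropy}: its convolutions with mollifiers supported in $\{s>0\}$ are admissible test functions, and their gradients converge to $\nabla\phi$ in $L^1$.

We have $\nabla w^+=\mathbf 1_{\{w>0\}}\nabla w$ a.e., so the terms in which $w^+$ is differentiated cancel by \eqref{EF}. What remains is
\[
0\le\iint_Tw^+\big(E\,\partial_s\chi+F\,\partial_y\chi\big)\le\iint_Tw^+(-2E+F)\le-\iint_Tw^+E .
\]
Hence $w^+E=0$ a.e.\ on $T$. By \eqref{EF}, the Lipschitz function $(w^+)^2$ then has gradient $2w^+\nabla w=0$ a.e.\ on $T$. It is therefore constant on $T$, and it vanishes on the base. \qed

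\subsection{The particle system: proof of Proposition \ref{prop:part}}\label{sub:part}

We compare $H^N$ with the reference process given by the next proposition, whose proof is in Subsection \ref{sub:flat}.

\begin{proposition}\label{prop:flat}
Let $a\ge0$ and $\eps>0$. Suppose that $a<\rho_c$ or that Assumption \ref{ass:dense} holds. There is a random height function $K_0$, independent of the clocks and marks, with the following property. If $(K_s)$ is the height process started from $K_0$ and $k_N(x,\tau):=N^{-1}K_{N\tau}(\lfloor Nx\rfloor)$, then for all $x\in\R$ and $\tau>0$,
\begin{gather}
k_N(x,0)\to ax\quad\text{in probability},\label{flat0}\\
\big|k_N(x,\tau)-ax+\tau f(a)\big|\le\eps\tau\quad\text{w.h.p.}\label{flat1}
\end{gather}
\end{proposition}

Fix $a,x,t,\tau$ as in Definition \ref{def:sub}, and let $\eps>0$. By the choice of $M$, Proposition \ref{prop:flat} applies to $a$. Start the reference process from $K_0$ at time $Nt$, so that $K_s$ is built from the clocks and marks of $(Nt,Nt+s]$. This does not change its law, so \eqref{flat0} and \eqref{flat1} still hold. Poisson variables with means at most $N\tau$ are w.h.p.\ at most $2N\tau$. So Lemma \ref{lem:max} gives, w.h.p.,
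\begin{equation}\label{maxN}
h_N(x,t+\tau)-k_N(x,\tau)\le\sup_{|z|\le2\tau}\big[h_N(x+z,t)-k_N(x+z,0)\big].
\end{equation}

Let $B:=\sup_{|z|\le2\tau}[\overline h(x+z,t)-az]$, and fix a grid $-2\tau=z_0<\dots<z_n=2\tau$ of mesh at most $\eps$. By the definition of $\overline h$ and by \eqref{flat0}, w.h.p.\ we have for all $i$
\[
h_N(x+z_i,t)\le B+az_i+\eps,\qquad k_N(x+z_i,0)\ge a(x+z_i)-\eps .
\]
Heights are nondecreasing. So on this event, for $z\in[z_i,z_{i+1}]$,
\[
h_N(x+z,t)-k_N(x+z,0)\le h_N(x+z_{i+1},t)-k_N(x+z_i,0)\le B-ax+(a+2)\eps .
\]
Combining this with \eqref{maxN} and \eqref{flat1}, we obtain
\[
h_N(x,t+\tau)\le B-\tau f(a)+(a+2+\tau)\eps\quad\text{w.h.p.}
\]
As $\eps$ is arbitrary, $\overline h$ satisfies \eqref{sub}.

For the other half, let $B':=\inf_{|z|\le2\tau}[\underline h(x+z,t)-az]$. In the same way, w.h.p., for all $i$ and all $z\in[z_i,z_{i+1}]$,
\[
k_N(x+z,0)-h_N(x+z,t)\le k_N(x+z_{i+1},0)-h_N(x+z_i,t)\le ax-B'+(a+2)\eps .
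\]
Lemma \ref{lem:max} with the two processes exchanged, together with \eqref{flat1}, gives $h_N(x,t+\tau)\ge B'-\tau f(a)-(a+2+\tau)\eps$ w.h.p. Hence $\underline h$ satisfies \eqref{super}. \qed

\subsection{Flat profiles: proof of Proposition \ref{prop:flat}}\label{sub:flat}

If $a<\rho_c$, let $\beta=\overline R^{\,-1}(a)$. If $a\ge\rho_c$, pick $\beta\in I$ with $c-\beta<\eps$. In both cases
\begin{equation}\label{beta}
b:=a-\overline R(\beta)\ge0,\qquad(p-q)\beta>f(a)-\eps .
\end{equation}
Let $(\xi_s)$ be the stationary process with law $\mu_\beta$, driven by our clocks and marks. Let $G$ be the height function of $\xi_0$ with $G(0)=0$, and set
\[
K_0(y):=G(y)+\lfloor by\rfloor .
\]
Write $\zeta_s$ for the configuration of $K_s$. By \eqref{attr}, $\zeta_s\ge\xi_s$ for all $s$. If $a<\rho_c$, then $b=0$ and $\zeta_s=\xi_s$.

Lemma \ref{lem:basic}(ii) gives \eqref{flat0}. Since $K_0$ is nondecreasing, it follows that
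\begin{equation}\label{lln}
N^{-1}K_0(y_N)\to ax\ \text{ in probability whenever }y_N/N\to x .
\end{equation}
We now fix $x$ and $\tau$ and prove \eqref{flat1}.

\medskip\noindent\emph{Step one: averaging over a window.}
Let $r_s(y):=\alpha(y)g(\zeta_s(y))\in[0,1]$. The height $K_s(y)$ jumps down at rate $pr_s(y)$ and up at rate $qr_s(y+1)$. So
\[
K_t(y)-K_0(y)+\int_0^t\big[pr_s(y)-qr_s(y+1)\big]ds
\]
is a martingale with second moment at most $t$.

Let $\ell=\lceil\sqrt N\rceil$. Take deterministic integers $m=m_N$ with $m/N\to x$, and deterministic weights $\lambda_0,\dots,\lambda_{\ell-1}\ge0$ with sum $1$. Put
\begin{gather*}
W_s:=\sum_{i=0}^{\ell-1}\lambda_iK_s(m+i),\qquad
j_s:=\sum_{i=0}^{\ell-1}\lambda_i\big[pr_s(m+i)-qr_s(m+i+1)\big],\\
J_N:=\frac1N\int_0^{N\tau}j_s\,ds .
\end{gather*}
By convexity, $W_{N\tau}-W_0+NJ_N$ has second moment at most $N\tau$. Also, $K_s(m)\le W_s\le K_s(m+\ell)$ for every $s$. At $s=0$ this and \eqref{lln} show that $W_0/N\to ax$ in probability. At $s=N\tau$ it then gives
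\begin{equation}\label{window}
N^{-1}K_{N\tau}(m)\ \le\ ax-J_N+\oP\ \le\ N^{-1}K_{N\tau}(m+\ell).
\end{equation}

\medskip\noindent\emph{Step two: uniform weights.}
Take $\lambda_i=1/\ell$. Then
\[
j_s=\frac{p-q}\ell\sum_{i=0}^{\ell-1}r_s(m+i)+\frac q\ell\big[r_s(m)-r_s(m+\ell)\big].
\]
The average $\ell^{-1}\sum_ir_s(m+i)$ is at least
\[
A_s:=\frac1\ell\sum_{i=0}^{\ell-1}\alpha(m+i)\,g(\xi_s(m+i)),
\]
with equality if $a<\rho_c$. By stationarity, $A_s$ is an average of $\ell$ independent $[0,1]$-valued variables of mean $\beta$. Thus $\Exp|A_s-\beta|\le\ell^{-1/2}$ for every $s$. Integrating in time, we get
\[
J_N\ge(p-q)\beta\tau+\oP,\qquad\text{and}\qquad J_N=\tau f(a)+\oP\ \text{ if }a<\rho_c .
\]
The left inequality of \eqref{window}, with $m=\lfloor Nx\rfloor$, now gives
\[
k_N(x,\tau)\le ax-(p-q)\beta\tau+\oP .
\]
By \eqref{beta}, this proves the upper bound on $k_N$ in \eqref{flat1}. If $a<\rho_c$, the right inequality of \eqref{window}, with $m=\lfloor Nx\rfloor-\ell$, gives the lower bound
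\begin{equation}\label{lower}
k_N(x,\tau)\ge ax-\tau f(a)+\oP .
\end{equation}

\medskip\noindent\emph{Step three: geometric weights.}
It remains to prove \eqref{lower} when $a\ge\rho_c$. In this case Assumption \ref{ass:dense} holds and $f(a)=(p-q)c$. Let $m$ be the largest of the sites $x_n$ that does not exceed $y_N:=\lfloor Nx\rfloor-\ell$. We have $|y_N|\to\infty$, even if $x=0$. So Assumption \ref{ass:dense} gives $\alpha(m)\to c$ and $m/y_N\to1$, whence $m/N\to x$.

Let $\gamma=q/p<1$ and $S=\sum_{i=0}^{\ell-1}\gamma^i$, with $0^0=1$, and take $\lambda_i=\gamma^i/S$. Since $q\gamma^i=p\gamma^{i+1}$, the sum defining $j_s$ telescopes:
\[
j_s=\frac pS\big[r_s(m)-\gamma^\ell r_s(m+\ell)\big]\le\frac{p\,\alpha(m)}S .
\]
The right-hand side is deterministic and tends to $p(1-\gamma)c=(p-q)c$. Hence $J_N\le\tau f(a)+o(1)$. As $m+\ell\le\lfloor Nx\rfloor$, the right inequality of \eqref{window} gives \eqref{lower}. \qed

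\begin{remark}\label{rem:more}
The proof gives slightly more than Theorem \ref{thm}.

(i) By \eqref{conv}, the net number of particles crossing bond $\lfloor Nx\rfloor$ up to time $Nt$, divided by $N$, tends in probability to $h_0(x)-h(x,t)$.

(ii) When $c>0$, the hypothesis $\rho_0<\rho_c$ may be relaxed to $\rho_0\le\rho_c$, because only slopes $a<M$ were used.

(iii) The subsolution property of $\overline h$ uses only \eqref{flat0} and the upper bound in \eqref{flat1}, and these hold for all $a\ge0$ without Assumption \ref{ass:dense}. Taking $M=\|\rho_0\|_\infty+1$, we see that $\overline h\le h$ for every bounded profile under Assumption \ref{ass:ergo} alone.
\end{remark}

\appendix
\section{Proof of Lemma \ref{lem:basic}}\label{app}

Both statements are standard, and appear in \cite[Lemmas 2.1 and 3.1]{bmrs}. They are trivial when $c=0$, so let $c>0$. The function $R$ is continuous on $[0,1)$, being a ratio of power series that converge there. The family $(\theta_\beta)$ has monotone likelihood ratios, so it is stochastically increasing.

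\medskip\noindent\emph{Proof of (i).}
Since $g$ takes values in $[0,1]$, the function $n\mapsto n-g(n)$ is nondecreasing. By \eqref{meanrate}, its mean under $\theta_\beta$ is $R(\beta)-\beta$, which is therefore nondecreasing in $\beta$. For $0\le\beta\le\beta'<c$ and $\kappa\in[c,1]$ this gives
\[
R(\beta'/\kappa)-R(\beta/\kappa)\ge(\beta'-\beta)/\kappa\ge\beta'-\beta .
\]
Hence $\overline R(\beta')-\overline R(\beta)\ge\beta'-\beta$. Also $\overline R(0)=0$, and $\overline R$ is continuous on $[0,c)$ by dominated convergence. So $\overline R$ is a bijection onto $[0,\rho_c)$. Its inverse is increasing, is $1$-Lipschitz, and tends to $c$ at $\rho_c$. The claims on $f$ follow from \eqref{flux}.

\medskip\noindent\emph{Proof of (ii).}
The variables $\xi(y)$ are independent, and their second moments are at most that of $\theta_{\beta/c}$, which is finite. Their means are $R(\beta/\alpha(y))$, and $\kappa\mapsto R(\beta/\kappa)$ is continuous on $[c,1]$. By Assumption \ref{ass:ergo}, the expectations of the two averages tend to $\overline R(\beta)$. Their variances are $O(1/n)$, and Chebyshev's inequality concludes the proof. \qed

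\end{document}
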